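\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainA}{Theorem A}
\newtheorem*{mainB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Sch}{\mathfrak S}
\newcommand{\Gen}{\mathsf G}
\newcommand{\Can}{\mathsf T}
\newcommand{\cC}{\mathcal C}
\newcommand{\g}{\mathsf g}
\newcommand{\sK}{\mathsf K}
\newcommand{\sR}{\mathsf R}
\newcommand{\be}{\mathbf e}
\newcommand{\run}[1]{\langle #1\rangle}
\DeclareMathOperator{\CT}{CT}

\title[Universal Schubert polynomials and cluster monomials]{Universal Schubert Polynomials and Cluster Monomials\\ Runs, Contractions, and Braid Moves}
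\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E14, 13F60}
\keywords{universal Schubert polynomial, cluster monomial, exterior algebra, Monk's rule, braid move}

\begin{document}
\begin{abstract}
We give a short proof of Fei's characterization of the universal Schubert
polynomials that are cluster monomials on the unitriangular group,
including the existence of a Laurent coefficient $-1$ in all other cases.
The record condition is equivalent to a normal form for the increasing
runs of a permutation. For permutations in normal form, Monk's rule
expresses the polynomial as an iterated contraction of exterior forms.
One sweep of braid moves turns any such contraction into a cluster
monomial, in at most $\binom N3$ mutations. The normal form can first
fail in two ways, and each gives the coefficient $-1$ directly.
\end{abstract}
\maketitle

\section*{Introduction}
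To obtain Fulton's universal Schubert polynomial $\Sch_w(c)$, one writes
the classical Schubert polynomial in the basis of products
$e_{i_1}(x_1)e_{i_2}(x_1,x_2)\cdots$ and treats each $e_r(x_1,\ldots,x_k)$
as an indeterminate $c_r(k)$~\cite{Fulton}. With $z_{ij}=c_{j-i}(j-1)$,
it becomes a function on the group $U_N$ of upper unitriangular matrices
$Z=(z_{ij})$. Fei~\cite{Fei} determined when this function is a cluster
monomial. This paper gives a short proof of his theorem.

A \emph{rank word} is a word $\rho=(\rho_1,\ldots,\rho_N)$ with
$1\le\rho_j\le j$. Its \emph{content} is its multiset of letters, and
its monomial is $z^\rho=\prod_jz_{\rho_j,j}$. For $w\in S_N$, the
\emph{rank} of the entry $w_j$ is
\[ r_j(w)=\#\{i\le j:w_i\le w_j\}, \]
and $w\mapsto r(w)$ is a bijection onto the rank words. Under diagonal
conjugation, $z^\rho$ has weight
$\sum_j(\varepsilon_{\rho_j}-\varepsilon_j)$. The \emph{root degree}
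$d(w)$ is the weight of $z^{r(w)}$, written in simple roots. Thus
$d(v)=d(w)$ means that $r(v)$ and $r(w)$ have the same content.
Let $\Gen_w$ and $\Can_w$ be the generic (dual semicanonical) and dual
canonical basis elements of the multisegment $\sum_j[r_j(w),j-1]$.

The initial seed of $\CC[U_N]$ consists of the minors
$x_{a,r}=\Delta_{[1,a],[r+1,r+a]}(Z)$ with $a,r\ge1$ and $a+r\le N$.
Those with $a+r=N$ are frozen. Put $x_{0,r}=x_{a,0}=1$. The exchange
matrix and the vectors $\g_v=\g(r(v))$ are specified by
\[
 \widehat y_{a,r}=\frac{x_{a+1,r-1}\,x_{a-1,r}\,x_{a,r+1}}
                      {x_{a-1,r+1}\,x_{a+1,r}\,x_{a,r-1}}\quad(a+r<N),
 \qquad
 \mathbf x^{\g(\rho)}=\prod_{j=1}^N
 \frac{x_{\rho_j,\,j-\rho_j}}{x_{\rho_j-1,\,j-\rho_j}}.
\]

The criterion is stated in terms of records. Let $u\in S_{N-1}$ be the
standardization of $w_1\cdots w_{N-1}$, and let $h=w_N$.
\begin{itemize}
\item If $h<N$, an \emph{R1 record} is a value $x<h$ that stands in $u$
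to the right of $x+1,\ldots,h$. It is \emph{internal} if its rank is $x$.
\item If $h\ge2$, an \emph{R2 record} is a value $x\in[h,N-2]$ that
stands in $u$ to the right of $h-1,\ldots,x-1$ and of $x+1$. It is
\emph{internal} if its rank is $h-1$. (In~\cite{Fei} this record is
labeled by $x+1$.)
\end{itemize}
Other records are \emph{external}. Put $\cC_1=S_1$, and let
$w\in\cC_N$ when $u\in\cC_{N-1}$ and all records are internal.

\begin{mainA}[Fei {\cite[Theorem~C]{Fei}}]
For $w\in S_N$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $w\in\cC_N$;
\item $\Sch_w(c)$ is homogeneous under diagonal conjugation;
\item $\Sch_w(c)=\Can_w$;
\item $\Sch_w(c)=\Gen_w$;
\item $\Sch_w(c)$ is an extended cluster monomial;
\item its initial Laurent expansion has nonnegative coefficients;
\item its Laurent expansion in every seed has nonnegative coefficients.
\end{enumerate}
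If $w\notin\cC_N$, then some $v\in S_N$ with $d(v)\ne d(w)$ satisfies
\[ [z^{r(v)}]\Sch_w(c)=[\mathbf x^{\g_v}]\Sch_w(c)=-1. \]
\end{mainA}

Fei passes from (i) to (v) through (ii) and (iii). After proving
homogeneity, he computes the coefficients by means of key polynomials,
matches them with parabolic Kazhdan--Lusztig sums, and constructs a
reachable rigid preprojective module by Bongartz completion. We go from
(i) to (v) directly, and none of these tools is needed.

Let $\xi_1,\ldots,\xi_N$ be the coordinate forms on column vectors.
Write $\xi_I$ for the increasing exterior product over $I\subseteq[1,N]$,
and put $\omega_t=\xi_{[1,t]}$. Let $f_j$ be the $j$th column of $Z$, and
let $\iota_f$ insert $f$ as the first argument of a form. A
\emph{contraction chain} is a form obtained from some $\xi_I$ by a
sequence of operations
\[ \theta\longmapsto\omega_t\wedge\theta,\qquad
   \theta\longmapsto\iota_{f_j}\theta, \]
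in which the columns $j$ are used in strictly increasing order. A chain
of degree zero is a function on $U_N$. It is homogeneous, as one sees by
giving $\xi_i$ the weight $\varepsilon_i$.

\begin{mainB}
If $w\in\cC_N$, then $\Sch_w(c)$ is, up to sign, a contraction chain of
degree zero. Every nonzero contraction chain of degree zero is an
extended cluster monomial in a seed at most $\binom N3$ mutations from
the initial one.
\end{mainB}

The first assertion comes from a normal form for the runs of $w$ and
from Monk's rule. The second rests on the invariance of $\omega_t$ under
lower unitriangular matrices, which lets us remove the columns one at a
time by braid moves. On $\cC_N$, the bound improves on the bound
$4\binom{N+1}5+2\binom{N+1}4$ that Fei proves for a larger class of
generic basis elements. Outside $\cC_N$, we isolate a part of
$\Sch_w(c)$ that is the negative of a sum of distinct Schubert
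polynomials. Its leading term gives the coefficient $-1$.

Several ingredients have antecedents in~\cite[Appendix~E]{Fei}.
Lemma~\ref{lem:triangular}(b) and Lemma~\ref{lem:Laurent} are essentially
Fei's. Our normal form and Lemma~\ref{lem:forms} are modeled on his
insertion decomposition, alternating-tail stability, and exterior
insertion. We prove all these statements here and use no result
of~\cite{Fei}. The link between the coefficients of $\Sch_w(c)$ and
Schubert expansions of monomials goes back to Postnikov and
Stanley~\cite{PS}, and determinantal formulas for other classes of
permutations appear in~\cite{HJLM}. Lemma~\ref{lem:moves} is a version
of the known correspondence between Lusztig's braid move~\cite{LusztigTP},
the Chamber Ansatz~\cite{BFZ}, and mutation~\cite{FG}. The strategy of
simplifying a planar network by mutations is used for dimer polynomials
in~\cite{MMSV}.

Section~\ref{sec:forms} proves the Schubert identities, and
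Section~\ref{sec:runs} applies them to $\cC_N$. Section~\ref{sec:seeds}
is independent of both and constructs the seeds.
Section~\ref{sec:negative} finds the negative coefficient and completes
the proof of Theorem~A.

\subsection*{Conventions and standard facts}
We abbreviate $\Sch_w(c)$ to $\Sch_w$ and write
$\Sch_w=\sum_\rho Q_w(\rho)z^\rho$. The \emph{support} of $w$ is the set
of $\rho$ with $Q_w(\rho)\ne0$. Rank words are ordered by partial sums:
\[ \sigma\le\rho\quad\Longleftrightarrow\quad
 \sigma_1+\cdots+\sigma_q\le\rho_1+\cdots+\rho_q\quad\text{for all }q. \]
Prefixes of permutations are always standardized. Divided differences
$\partial_i=(1-s_i)/(y_i-y_{i+1})$ act on auxiliary variables
$y_1,y_2,\ldots$, and $\CT$ sets these variables to zero. An extended
cluster monomial has nonnegative exponents on all variables of a seed,
frozen ones included. We use the following general facts.

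\begin{enumerate}[label=\textup{(F\arabic*)},leftmargin=2.8em]
\item The substitution $z_{ij}\mapsto e_{j-i}(x_1,\ldots,x_{j-1})$ is
injective on the span of the $z^\rho$ \cite[Lemma~2.1]{Fulton}. For
$w\in S_n$, with longest element $w_0$, the double Schubert polynomial
$\partial_{ww_0}\prod_{i+j\le n}(x_i+y_j)$ is stable under
$S_n\subset S_{n+1}$. Its value at $y=0$ is the classical Schubert
polynomial of $w$~\cite{Macdonald}.

\item For $w\in S_n$, the functional $L_w=\CT\partial_{ww_0}$ extracts
the coefficient of the classical Schubert polynomial of $ww_0$.
Monk's rule~\cite{Macdonald} therefore reads
\[ L_w(y_{n+1-j}F)=\sum_{i<j}L_{wt_{ij}}(F)-\sum_{j<i\le n}L_{wt_{ij}}(F). \]
Here $t_{ij}$ exchanges positions $i$ and $j$, and both sums are
restricted to $\ell(wt_{ij})=\ell(w)+1$. We call this the rule at
position $j$.

\item The ring $\CC[U_N]$ is the cluster algebra of the seed
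above~\cite{GLS}. In each seed, its elements are Laurent polynomials
with no frozen variable inverted \cite[Proposition~11.2]{FZII}.
Cluster variables have nonnegative Laurent coefficients~\cite{LS}.

\item Extended cluster monomials belong to the dual semicanonical
basis~\cite{GLS} and to the dual canonical basis~\cite{KKKO}. In either
basis, the element of a multisegment $\sum[a,b]$ is the monomial
$\prod z_{a,b+1}$ plus a combination of monomials obtained from it by
one or more moves $z_{ap}z_{bq}\mapsto z_{bp}z_{aq}$ with $a<b\le p<q$
\cite{LusztigCB,YZ,Zelevinsky}. In particular, it is homogeneous.
\end{enumerate}

\section{Insertion operators and alternating forms}\label{sec:forms}

\subsection{Insertion operators}
Identify a column vector with a polynomial in $\zeta$, so that
$\xi_i(g)=[\zeta^{i-1}]g$ and $f_j=\sum_iz_{ij}\zeta^{i-1}$. Thus $f_j$
is the generic monic polynomial of degree $j-1$. In this section $N$
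may be taken as large as needed. For $h\ge1$, define
\[ \Theta_h(g)P=\partial_{h-1}\cdots\partial_1
   \bigl(g(y_1)\,P(y_2,y_3,\ldots)\bigr). \]
If $w\in S_n$ has rank word $r$, then $ww_0$ has Lehmer code
$(r_n-1,\ldots,r_1-1)$. The reduced word attached to this code gives
\begin{equation}\label{eq:product}
 \Theta_{r_n}(g_n)\cdots\Theta_{r_1}(g_1)\,1
 =\partial_{ww_0}\bigl(g_n(y_1)\cdots g_1(y_n)\bigr).
\end{equation}
Let $P_w$ be this polynomial for $g_j=f_j$. Call position $j$ an
\emph{empty slot} if $r_j=j$, that is, if $w_j$ is a left-to-right
maximum.

\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=\textup{(\alph*)}]
\item One has $\CT P_w=\Sch_w$. Moreover, $\partial_iP_w=P_{s_iw}$ if
$i+1$ stands to the left of $i$ in $w$, and $\partial_iP_w=0$ otherwise.
\item If $r_n=n$ and $\deg g_j<j$ for all $j$, the operator
$\Theta_n(g_n)$ in \eqref{eq:product} may be replaced by the scalar
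$\xi_n(g_n)$. In particular, the operators at empty slots may be omitted
from $P_w$.
\end{enumerate}
\end{lemma}
\begin{proof}
The substitution in (F1) sends $f_j$ to $\prod_{i<j}(\zeta+x_i)$, and
hence $P_w$ to the double Schubert polynomial. By injectivity,
$\CT P_w=\Sch_w$ and $P_w$ is stable. The rest of (a) follows from the
nil-Coxeter relations. Stability is (b) for $g_j$ monic of degree $j-1$,
and multilinearity gives the general case.
\end{proof}

\begin{lemma}\label{lem:triangular}
Let $w\in S_N$ have rank word $r$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item One has $Q_w(r)=1$. Every $\rho$ in the support satisfies
$\rho\ge r$ and $\sum\rho_j=\sum r_j$.
\item If $u$ is the prefix of length $q$, then
$Q_w(\sigma,r_{q+1},\ldots,r_N)=Q_u(\sigma)$.
\item Let $\widetilde w$ be obtained by sorting the first $p$ entries of
$w$, so that its rank word is $(1,\ldots,p,r_{p+1},\ldots,r_N)$. Then
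every word in its support begins with $1,\ldots,p$, and
$Q_w(r_1,\ldots,r_p,\sigma)=Q_{\widetilde w}(1,\ldots,p,\sigma)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have
$Q_w(\rho)=\CT\Theta_{r_N}(\zeta^{\rho_N-1})\cdots\Theta_{r_1}(\zeta^{\rho_1-1})1$.
The operator $\Theta_h(\zeta^{i-1})$ is homogeneous of degree $i-h$ in
$y$, and $\Theta_h(\zeta^{h-1})1=1$. For a nonzero result, all
intermediate degrees must be nonnegative and the last must be zero.
This gives (a) and both coefficient identities. The first assertion of
(c) follows from (a) and $\rho_j\le j$.
\end{proof}

Let $\sR P=P(0,y_1,y_2,\ldots)$ be the Bergeron--Sottile
operator~\cite{BS}. Then
\begin{equation}\label{eq:shift}
 \CT\sR=\CT,\qquad \sR\,\Theta_1(g)=g(0),\qquad
 \sR\,\Theta_{h+1}(\zeta g)=\Theta_h(g)\,\sR.
\end{equation}
The last identity holds because
$\partial_1\bigl(y_1g(y_1)P(y_2,y_3,\ldots)\bigr)$ becomes
$g(y_2)P(0,y_3,\ldots)$ at $y_1=0$.

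\subsection{The form of an increasing word}
For $v\in S_m$, $m\ge0$, and positive integers $h_1<\cdots<h_k$, define
a $k$-linear form by
\[ \run{h_1,\ldots,h_k}_v(g_1,\ldots,g_k)
   =\CT\Theta_{h_k}(g_k)\cdots\Theta_{h_1}(g_1)P_v. \]
This form is alternating. Indeed, for $a<h$, one obtains
$\Theta_h(g)\Theta_a(g)P$ by applying
\[ (\partial_{h-1}\cdots\partial_1)(\partial_a\cdots\partial_2)
  =(\partial_{a-1}\cdots\partial_1)(\partial_{h-1}\cdots\partial_1) \]
to $g(y_1)g(y_2)P(y_3,\ldots)$, which $\partial_1$ kills. By degree, the
form vanishes when $\zeta^{h_k}$ divides $g_k$. Hence it lies in the
exterior algebra on $\xi_1,\ldots,\xi_{h_k}$.

For $t\in\ZZ$, let $\theta[t]$ be obtained from a form $\theta$ by the
substitution $\xi_i\mapsto\xi_{i+t}$, where $\xi_i=0$ for $i\le0$. Then
\begin{equation}\label{eq:bracket}
 \theta[-1](g_1,\ldots,g_k)=\theta(\zeta g_1,\ldots,\zeta g_k),\qquad
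 \omega_t\wedge\theta=\omega_t\wedge\theta[-t][t]\quad(t\ge0).
\end{equation}

\begin{lemma}\label{lem:forms}
Let $v\in S_m$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $h_k\ge m+k$, then
$\run{h_1,\ldots,h_k}_v=\run{h_1,\ldots,h_{k-1}}_v\wedge\xi_{h_k}$.
\item For $t\ge0$, one has
$\run{1,\ldots,t,h_1+t,\ldots,h_k+t}_v=\omega_t\wedge\run{h_1,\ldots,h_k}_v[t]$.
\item If the value $b$ stands in $v$ to the right of all smaller values,
then
\[ \run{b+1,\ldots,b+s}_v[-1]=\run{b,\ldots,b+s-1}_v. \]
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Evaluate both sides on $g_i=\zeta^{a_i-1}$ with $a_1<\cdots<a_k$.
Both vanish if $a_k>h_k$. Otherwise put $p=h_k-k\ge m$, so that
$a_i,h_i\le p+i$. Then $(r(v),m+1,\ldots,p,h_1,\ldots,h_k)$ is a rank
word whose last slot is empty. By Lemma~\ref{lem:basic}(b), the left
side is
\[ \run{h_1,\ldots,h_{k-1}}_v(g_1,\ldots,g_{k-1})\,\xi_{h_k}(g_k). \]
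So is the right side, since $\xi_{h_k}(g_i)=0$ for $i<k$.

(b) By iteration it suffices to take $t=1$. By \eqref{eq:shift}, the
two sides agree on all tuples $(g_0,\zeta g_1,\ldots,\zeta g_k)$. These
include all tuples of monomials of increasing degrees.

(c) Let $w$ and $w'$ have the rank word of $v$ followed by $s$ letters
$b+1$ and by $s$ letters $b$, respectively. We claim that
\[ L_w(y_1\cdots y_sF)=L_{w'}(F). \]
The permutation $w$ ends in $b+s,\ldots,b+1$. Let $p$ be the position
of $b$; all smaller values lie to its left. Apply Monk's rule at
positions $m+s,m+s-1,\ldots,m+1$ in turn. At the $i$th step the current
entry is $b+i$, all later entries are smaller, and position $p$ holds
$b+i-1$. Every other smaller entry before the current one lies to the
left of $p$. So the exchange with position $p$ is the only term. After
$s$ steps we reach $w'$, which proves the claim.

Let $\partial$ be the divided difference of the longest element of
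$S_s$. Reversing the last $s$ entries of $w$ and $w'$ replaces $L_w$
and $L_{w'}$ by $L_w\partial$ and $L_{w'}\partial$, and replaces the last
$s$ ranks by $b+1,\ldots,b+s$ and $b,\ldots,b+s-1$. Since $\partial$
commutes with multiplication by $y_1\cdots y_s$, the claim and
\eqref{eq:product} give (c).
\end{proof}

\section{Runs and the record condition}\label{sec:runs}

\subsection{Normal runs}
List the nonempty slots of $w$ from left to right, and cut the list into
maximal pieces on which $w$ increases. These are the \emph{runs} of $w$.
Fix a run $j_1<\cdots<j_k$. We use the following notation for it.

Let $m$ be the last slot of the preceding run, with $m=0$ for the first
run, and let $v\in S_m$ be the prefix of length $m$. If $m>0$, put
$b=v_m=r_m(w)$, so that $b<m$. Call the entries in the first $m$
positions \emph{old}. The \emph{height} $\mu_i$ is the number of old
entries smaller than $w_{j_i}$, and $\mu_0=0$. The heights increase
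weakly, and $\mu_1<b$ if $m>0$. The ranks $h_i=r_{j_i}(w)$ increase
strictly. An entry in an empty slot after $m$ exceeds all old entries,
so
\begin{equation}\label{eq:heights}
 h_i=\mu_i+i\quad\text{if }\mu_i<m,\qquad
 h_i\ge m+i\quad\text{if }\mu_i=m.
\end{equation}

\begin{definition}
For $1\le t<b$, the prefix $v$ is \emph{$t$-settled} if each of
$b-t+1,\ldots,b$ stands in $v$ to the right of all smaller values. The
run is \emph{normal} if $m=0$, or if
\[ (\mu_1,\ldots,\mu_k)=\bigl(0^t,(b-t)^s,m^{k-t-s}\bigr),
   \qquad t\ge1,\quad s\ge0, \]
where in the case $s>0$ we require that $t<b$ and that $v$ be
$t$-settled. Exponents here denote repetition.
\end{definition}

\begin{proposition}\label{prop:normal}
A permutation $w$ lies in $\cC_N$ if and only if all its runs are
normal. If $w\notin\cC_N$ and its prefix $u$ of length $N-1$ lies in
$\cC_{N-1}$, then the last run ends at $j_k=N$, has $m>0$, and is of one
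of two types:
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $\mu_{k-1}<\min(b,\mu_k)$, $\mu_k<m$, and
$\min(b,\mu_k)+k-1\ne b$;
\item $\mu=(0^t,b-t)$ with $1\le t<b$, and $v$ is not $t$-settled.
\end{enumerate}
\end{proposition}
\begin{proof}
Both conditions in the first assertion pass from $w$ to $u$. By
induction we may assume that $u\in\cC_{N-1}$ and that its runs are
normal. If slot $N$ is empty, there are no records and the runs do not
change. So let $N=j_k$ and $h=h_k$.

A record $x$ has $x+1$ to its left, so it occupies a nonempty slot of
$u$. It is therefore old, or one of $u_{j_1}<\cdots<u_{j_{k-1}}<h$.
Among the latter, only $u_{j_{k-1}}$ can be a record. It is then an
internal R1 record, since only larger entries follow it. Thus only old
records matter.

If $\mu_k=m$, all old entries are smaller than $h$ and lie to its left
in $u$. If $\mu_k=\mu_{k-1}<m$, then either $k=h=1$, or
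$h-1=u_{j_{k-1}}$ lies to the right of all old entries. In these cases
there is no old record, and the run is normal.

Suppose from now on that $\mu_{k-1}<\mu_k<m$. Normality in $u$ gives
$\mu_{k-1}<b$. Each value $x>\mu_{k-1}$ of $v$ becomes $x+k-1$ in $u$.
Since $h=\mu_k+k$ and $u_m=b+k-1$, we obtain:
\begin{equation}\label{eq:old}
 \text{in $u$, the values $h-1$, $h$, $u_m$, $u_m+1$ lie in an interval
 of old values.}
\end{equation}
So the last old entry $u_m$ is a record, of kind R1 if $u_m<h$ and of
kind R2 otherwise. Its rank is $b$. It is internal exactly when $b$
equals
\[ \min(u_m,h-1)=\min(b,\mu_k)+k-1. \]
This equality fails if $\mu_k\ge b$, for then $k\ge2$. If $\mu_k<b$, it
says that $h=b+1$. This forces $k\ge2$, and also $\mu_{k-1}=0$, because
by normality an earlier entry of positive height in the run would have
rank at least $b+1$. Hence the equality holds exactly when
$\mu=(0^t,b-t)$ with $t=k-1\ge1$. If it fails, then $w\notin\cC_N$, the
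run is not normal, and we have type~(I).

Suppose it holds. Then every old record other than $u_m$ is external.
Indeed, an old R1 record is followed by the smaller entry $u_{j_1}=1$.
An old R2 record other than $u_m$ lies to the left of $u_m$, so it is
smaller than $u_m$ and has rank less than $b=h-1$.

It remains to decide when such records exist. We work in $v$, where
$h$ corresponds to $b-t+1$. If some smaller value stands to the right
of $b-t+1$, the largest such value gives an R1 record. Otherwise there
is no old R1 record. Next, let $x\in[b-t+1,b-1]$ stand to the right of
all smaller values. Then $x$ fails to give an R2 record exactly when
$x+1$ also stands to the right of all smaller values. By induction on
$x$, there is no external record if and only if $v$ is $t$-settled,
that is, if and only if the run is normal. Otherwise we have type~(II).
\end{proof}

\subsection{Contraction chains}
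An \emph{$m$-chain} is a form which, up to sign, is a contraction chain
using only columns $j\le m$.

\begin{proposition}\label{prop:chain}
Let $v\in\cC_m$, or let $m=0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $m>0$, $b=v_m<m$, and $0\le s\le N-m$, then
$\run{b+1,\ldots,b+s}_v$ is an $m$-chain.
\item If $v$ is the prefix attached to a run of a member of $\cC_n$,
$n\le N$, then the form $\run{h_1,\ldots,h_k}_v$ of that run is an
$m$-chain.
\end{enumerate}
Consequently, for $w\in\cC_N$, the polynomial $\Sch_w$ is a contraction
chain of degree zero, up to sign.
\end{proposition}
\begin{proof}
We prove (a) and (b) together by induction on $m$. For $m=0$,
Lemma~\ref{lem:forms}(a) shows that the form is
$\xi_{h_1}\wedge\cdots\wedge\xi_{h_k}$. Let $m>0$.

(a) When rank $h$ is appended to a permutation ending in $h-1$, the only
possible record is $h-1$, and it is internal. Hence
$(r(v),b+1,\ldots,b+s)$ is the rank word of a member of $\cC_{m+s}$.
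Its last run is the last run of $v$ extended by the $s$ new slots, and
the prefix attached to this run is shorter than $v$. So (b) applies to
it. Contracting its form with the columns of the last run of $v$ gives
$\run{b+1,\ldots,b+s}_v$, since empty slots may be omitted.

(b) The run is normal. By \eqref{eq:heights}, its ranks are
$1,\ldots,t$, then $b+1,\ldots,b+s$, and then a set $H$ of ranks
$h_i\ge m+i$. Lemma~\ref{lem:forms}(a) splits off $\xi_H$. If $s>0$,
then $v$ is $t$-settled, and $t$ applications of
Lemma~\ref{lem:forms}(c) give
\[ \run{b+1,\ldots,b+s}_v[-t]=\run{b+1-t,\ldots,b+s-t}_v. \]
For $s=0$ this is trivial. Lemma~\ref{lem:forms}(b) and
\eqref{eq:bracket} now yield
\begin{equation}\label{eq:recursion}
 \run{h_1,\ldots,h_k}_v
 =\omega_t\wedge\run{b+1,\ldots,b+s}_v\wedge\xi_H.
\end{equation}
The middle factor is an $m$-chain by (a). The forms $\xi_h$ with
$h\in H$ vanish on $f_1,\ldots,f_m$. Right multiplication by $\xi_H$
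therefore commutes with all operations of that chain and can be absorbed
in its initial form $\xi_I$. This proves (b).

Finally, $\Sch_w$ is the value of the form of the last run on
$f_{j_1},\ldots,f_{j_k}$. If there is no run, then $\Sch_w=1$.
\end{proof}

\begin{example}
The runs of $w=25413$ occupy the slots $\{3\}$ and $\{4,5\}$, with ranks
$(2)$ and $(1,3)$. Formula~\eqref{eq:recursion} gives
\[
 \Sch_{25413}
 =\iota_{f_5}\iota_{f_4}\bigl(\omega_1\wedge\iota_{f_3}(\xi_2\wedge\xi_3)\bigr)
 =\det\begin{pmatrix}
 z_{23}&z_{24}&z_{25}\\ 0&z_{14}&z_{15}\\ 1&z_{34}&z_{35}
 \end{pmatrix}.
\]
\end{example}

\section{Braid moves and containing seeds}\label{sec:seeds}

\subsection{Factorization coordinates}
Let $E_i(\tau)$ be the $N\times N$ identity matrix with $\tau$ added in
position $(i+1,i)$. Its pullback $E_i(\tau)^*$ sends $\xi_{i+1}$ to
$\xi_{i+1}+\tau\xi_i$ and fixes the other coordinate forms. In
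particular, it fixes every $\omega_t$. A \emph{$j$-block} is a product
$E_{j-1}(\tau_{j-1})\cdots E_1(\tau_1)$. Let $\be_1$ be the first
standard column vector.

\begin{lemma}\label{lem:contract}
Let $C$ be a $j$-block and $h=\min I$. Let $C'$ be obtained from $C$ by
deleting the factors of index at most $h$. If $h\le j$, then
\[ \iota_{\be_1}C^*\xi_I=\tau_1\cdots\tau_{h-1}\,(C')^*\xi_{I\setminus\{h\}}. \]
If $h>j$, the left side is zero.
\end{lemma}
\begin{proof}
The factors of $C$ act on forms from left to right. Those of $C'$ send
$\xi_I$ to $\xi_h\wedge\theta$, where
$\theta=(C')^*\xi_{I\setminus\{h\}}$ involves only indices greater than
$h$. The factor $E_h$, if present, fixes $\xi_h\wedge\theta$. The
remaining factors fix $\theta$. They send $\xi_h$ to a form whose value
on $\be_1$ is $\tau_1\cdots\tau_{h-1}$ if $h\le j$, and zero otherwise.
\end{proof}

\begin{lemma}\label{lem:factor}
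Let $C_j$ be the $j$-block with parameters
\begin{equation}\label{eq:tau}
 \tau_{a,j}=\frac{x_{a+1,j-a-1}\,x_{a-1,j-a}}{x_{a,j-a-1}\,x_{a,j-a}}
 \qquad(1\le a<j\le N).
\end{equation}
These parameters are algebraically independent, and
\begin{equation}\label{eq:columns}
 f_j=z_{1j}\,C_1\cdots C_j\,\be_1,\qquad
 z_{1j}\,\tau_{1,j}\cdots\tau_{a-1,j}=\frac{x_{a,j-a}}{x_{a-1,j-a}}
 \quad(1\le a\le j).
\end{equation}
\end{lemma}
\begin{proof}
Start instead with indeterminates $\tau_{a,j}$. Put
$z_{1j}=(\tau_{1,j}\cdots\tau_{j-1,j})^{-1}$, and define a matrix by the
first formula of \eqref{eq:columns}. Its entries are
\begin{equation}\label{eq:paths}
 z_{ij}=z_{1j}\sum_{j\ge j_1\ge\cdots\ge j_{i-1}\ge i}
        \tau_{1,j_1}\cdots\tau_{i-1,j_{i-1}},
\end{equation}
so it is upper unitriangular. The form $\xi_{[k,a]}$ is fixed by $E_i$
for $i\ge k$. Hence $C_1\cdots C_r$ fixes $\omega_a$, and
Lemma~\ref{lem:contract} gives
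\[ \iota_{\be_1}C_{r+k}^*\,\xi_{[k,a]}
   =\tau_{1,r+k}\cdots\tau_{k-1,r+k}\,\xi_{[k+1,a]}. \]
Applying this for $k=1,\ldots,a$, we find
\[ x_{a,r}=\omega_a(f_{r+1},\ldots,f_{r+a})
   =\prod_{k=1}^az_{1,r+k}\,\tau_{1,r+k}\cdots\tau_{k-1,r+k}. \]
Taking quotients gives the second formula of \eqref{eq:columns}, and
then \eqref{eq:tau}. Thus the $\binom N2$ entries above the diagonal
generate the field of the $\binom N2$ indeterminates. They are
algebraically independent, so the matrix may be identified with $Z$.
\end{proof}

\subsection{Adapted words}
Consider a word $E_{i_1}(\tau_1)\cdots E_{i_l}(\tau_l)$. A
\emph{chamber of level $i$} is a pair of successive factors of index
$i$, called its \emph{ends}. In any seed, $\widehat y_k$ denotes the
Laurent monomial given by row $k$ of the exchange matrix.

\begin{definition}
The word is \emph{adapted} to a seed if its parameters are Laurent
monomials in that seed, and its chambers are labeled by distinct mutable
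vertices, so that the following hold for each chamber $k$, of level $i$.
\begin{enumerate}[label=\textup{(A\arabic*)},leftmargin=2.8em]
\item The variable $x_k$ has exponent $-1$ in the parameters of the two
ends, exponent $1$ in those of the factors of index $i\pm1$ between the
ends, and exponent $0$ in all other parameters.
\item The ratio of the left end parameter to the right one is
$\widehat y_k$.
\end{enumerate}
A variable of the seed is \emph{idle} if it labels no chamber.
\end{definition}

By \eqref{eq:tau}, the word $C_1\cdots C_N$ is adapted to the initial
seed. The chamber with end parameters $\tau_{a,j}$ and $\tau_{a,j+1}$
has label $(a,j-a)$.

\begin{lemma}\label{lem:moves}
An adapted word remains adapted after exchanging adjacent factors whose
indices differ by at least two, and after deleting the first or last
factor of a given index. After a braid move
\[ E_i(\alpha)E_{i+1}(\beta)E_i(\gamma)
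  =E_{i+1}\Bigl(\frac{\beta\gamma}{\alpha+\gamma}\Bigr)E_i(\alpha+\gamma)
   E_{i+1}\Bigl(\frac{\alpha\beta}{\alpha+\gamma}\Bigr), \]
it is adapted to the seed mutated at the chamber $k$ with ends
$\alpha,\gamma$. The new chamber of level $i+1$ receives the label $k$,
and the other labels are kept.
\end{lemma}
\begin{proof}
The first assertion is immediate. A deletion removes at most one
chamber, whose variable becomes idle.

For the braid move, let $x_L,x_R$ be the variables of the chambers of
level $i$ on the left and right of $k$. Let $x_{L'},x_{R'}$ be those of
level $i+1$ on the left and right of $\beta$. Let $x_D,x_U$ be those of
levels $i-1,i+2$ enclosing the three factors. A missing chamber
contributes $1$. Write $\equiv$ for equality up to a Laurent monomial in
idle variables. By (A1),
\[ \alpha\equiv\frac{x_Dx_{L'}}{x_Lx_k},\qquad
   \beta\equiv\frac{x_kx_U}{x_{L'}x_{R'}},\qquad
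   \gamma\equiv\frac{x_Dx_{R'}}{x_kx_R}. \]
Thus $Y=\widehat y_k=\alpha/\gamma\equiv x_{L'}x_R/(x_Lx_{R'})$, and the
exchange relation gives $1+Y\equiv x_kx_k'/(x_Lx_{R'})$. The three new
parameters are
\[ \frac\beta{1+Y}\equiv\frac{x_Lx_U}{x_{L'}x_k'},\qquad
   \gamma(1+Y)\equiv\frac{x_Dx_k'}{x_Lx_R},\qquad
   \frac{\beta Y}{1+Y}\equiv\frac{x_Rx_U}{x_k'x_{R'}}. \]
They are Laurent monomials in the new seed and satisfy (A1).

The new chamber has ratio $Y^{-1}$. The ratios of $L$ and $R'$, in which
$x_k$ had exponent $1$, are multiplied by $Y/(1+Y)$. Those of $R$ and
$L'$, in which $x_k$ had exponent $-1$, are multiplied by $1+Y$. The
other ratios do not involve $x_k$ and are unchanged. This is the
mutation rule for the $\widehat y$-variables
\cite[Proposition~3.9]{FZIV}, so (A2) holds.
\end{proof}

\subsection{Removing the first column}
\begin{theorem}\label{thm:sweep}
Every nonzero contraction chain $\Phi$ of degree zero is an extended
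cluster monomial in a seed reached by at most $\binom N3$ mutations.
\end{theorem}
\begin{proof}
For a sequence $\sK$ of chain operations, let $\sK(\theta;g)$ be the
result of applying it to $\theta$, with vectors $g_j$ in place of the
$f_j$. A lower unitriangular matrix $A$ satisfies $A^*\omega_t=\omega_t$
and $A^*\iota_{Ag_j}=\iota_{g_j}A^*$. Hence, for results of degree zero,
\begin{equation}\label{eq:invariance}
 \sK(\theta;Ag)=\sK(A^*\theta;g).
\end{equation}

For $p=1,\ldots,N+1$, we construct a seed and an adapted word
$C_p\cdots C_N$, with each $C_j$ a $j$-block, such that
\begin{equation}\label{eq:stage}
 \Phi=\kappa\,\sK(\xi_I;g),\qquad
 g_j=z_{1j}\,C_p\cdots C_j\,\be_1\quad(j\ge p).
\end{equation}
Here $\sK$ uses only columns $j\ge p$, and $\kappa$ is a Laurent
monomial in idle variables. We also require that $z_{1j}=x_{1,j-1}$
label the chamber of level one between $C_j$ and $C_{j+1}$, for
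$\max(p,2)\le j<N$. Lemma~\ref{lem:factor} gives these data for $p=1$.
We pass from $p$ to $p+1$ in two steps.

\emph{Deletion.} Since $\Phi\ne0$, an initial operation $\omega_t$ of
$\sK$ just replaces $\xi_I$ by $\xi_{[1,t]\cup I}$. Absorb all such
operations. If $\sK$ does not use column $p$, put $C'=C_p$. Otherwise
$\sK$ is the contraction with $g_p$ followed by a sequence $\sK'$. Let
$h$, $C'$, and $\tau_a$ be as in Lemma~\ref{lem:contract} for the block
$C_p$; nonvanishing forces $h\le p$. That lemma and two uses of
\eqref{eq:invariance} give
\[
 \sK(\xi_I;g)=z_{1p}\,\sK'\bigl(\iota_{\be_1}C_p^*\xi_I;\,C_p^{-1}g\bigr)
 =z_{1p}\tau_1\cdots\tau_{h-1}\,
  \sK'\bigl(\xi_{I\setminus\{h\}};\,C'C_p^{-1}g\bigr).
\]
Replace $C_p$ by $C'$ in the word. Each deleted factor is the first of
its index, so the word remains adapted. By (A1), a chamber whose
variable occurs in $\tau_a$ begins at the factor $E_a$ or $E_{a+1}$ of
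$C_p$. For $a<h$, these factors have been deleted. Likewise $z_{1p}$ is
$1$, or is frozen, or labeled the chamber beginning at the deleted
factor $E_1$. So $z_{1p}\tau_1\cdots\tau_{h-1}$ now involves only idle
variables, and we absorb it in $\kappa$. In both cases the remaining
vectors are $z_{1j}C'C_{p+1}\cdots C_j\be_1$ for $j>p$.

\emph{Braid moves.} Let $C$ be a $j$-block and $i\le j-2$. Commutations
and one braid move, at a chamber of level $i$, rewrite $E_iC$ as
$\widetilde CE_{i+1}$, with $\widetilde C$ a $j$-block. Use this to move
the last factor of $C'$ through $C_{p+1},\ldots,C_N$, and delete it at
the right end. Repeat for the other factors of $C'$. After passing at
least one block, a moving factor has index at least two and fixes
$\be_1$. Hence
\[ C'C_{p+1}\cdots C_j\be_1
   =\widetilde C_{p+1}\cdots\widetilde C_j\be_1\qquad(j>p). \]
By Lemma~\ref{lem:moves}, the new word is adapted to a seed reached by
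at most $(p-1)(N-p)$ further mutations. No idle variable is mutated, and
the only chamber of level one that can be mutated begins in $C'$. This
gives the data for $p+1$.

For $p=N+1$, equation \eqref{eq:stage} reads $\Phi=\kappa$. The number
of mutations is at most $\sum_p(p-1)(N-p)=\binom N3$. Since
$\Phi\in\CC[U_N]$, its frozen exponents are nonnegative by (F3). The
$\widehat y$-variables are algebraically independent in the initial
seed, hence in every seed, so each exchange binomial has two distinct
terms. A negative exponent on a mutable $x_k$ would therefore make
$\Phi$ non-Laurent after mutation at $k$, contrary to (F3).
\end{proof}

Proposition~\ref{prop:chain} and Theorem~\ref{thm:sweep} prove
Theorem~B.

\section{The negative coefficient}\label{sec:negative}

\subsection{Witnesses}
\begin{lemma}\label{lem:Laurent}
If $\mathbf x^{\g(\rho)}$ occurs in the initial Laurent expansion of
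$z^\sigma$, then $\sigma\le\rho$ and the two words have the same
content. For $\sigma=\rho$, its coefficient is one.
\end{lemma}
\begin{proof}
Divide by $\prod_jz_{1j}$. By \eqref{eq:columns}, the monomial
$\mathbf x^{\g(\rho)}$ becomes $\prod_j\prod_{a<\rho_j}\tau_{a,j}$. By
\eqref{eq:paths}, column $j$ contributes to each term of $z^\sigma$ one
factor $\tau_{a,j'}$ with $j'\le j$ for every $a<\sigma_j$. Counting
factors with a given first index shows that the contents agree. Counting
factors with second index at most $q$ gives
$\sum_{j\le q}(\sigma_j-1)\le\sum_{j\le q}(\rho_j-1)$. If $\sigma=\rho$,
equality for all $q$ forces $j'=j$ in every factor.
\end{proof}

A \emph{witness} for $w$ is a rank word $\rho$ such that $Q_w(\rho)=-1$,
the content of $\rho$ differs from that of $r(w)$, and the support of
$w$ contains no word $\sigma<\rho$ with the content of $\rho$. By
Lemma~\ref{lem:Laurent}, a witness satisfies
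$[\mathbf x^{\g(\rho)}]\Sch_w=-1$.

\begin{lemma}\label{lem:transfer}
Let $w'$ be a prefix of $w$, or the result of sorting an initial segment
of $w$. If $w'$ has a witness, so does $w$.
\end{lemma}
\begin{proof}
Append the omitted final letters of $r(w)$ to the witness, or restore
the initial letters of $r(w)$, and call the result $\rho$. A word
$\sigma\le\rho$ in the support of $w$ satisfies $r(w)\le\sigma\le\rho$.
Comparison of partial sums shows that $\sigma$ has the same final, or
initial, letters. The three conditions on $\rho$ now follow from
Lemma~\ref{lem:triangular}(b) or~(c).
\end{proof}

\subsection{The two types of failure}
\begin{theorem}\label{thm:witness}
Every $w\in S_N\setminus\cC_N$ has a witness.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:transfer}, we may assume that the prefix $u$ of length
$N-1$ lies in $\cC_{N-1}$. Then $\Sch_u$ is homogeneous by
Proposition~\ref{prop:chain}. We treat the two types in
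Proposition~\ref{prop:normal}, with $h=w_N$.

\emph{Type \textup{(I)}.} Sort the first $m-1$ entries of $w$.
Lemma~\ref{lem:transfer} allows this, and $\Sch_u$ stays homogeneous by
Lemma~\ref{lem:triangular}(c). Put
\[ x=u_m,\qquad a=\min(x,h-1)=\min(b,\mu_k)+k-1\ne b,\qquad\delta=h-a. \]
The values $x+1,\ldots,x+\delta=\max(h,x+1)$ stand to the left of $x$,
by \eqref{eq:old}. The nonempty slots of $u$ are $m,j_1,\ldots,j_{k-1}$,
and $u_{j_i}=\mu_i+i<a$ for $i<k$. Hence $x$ is the only value $i\ge a$
with $i+1$ to its left. By Lemma~\ref{lem:basic}(a), the polynomial
$P=P_u$ involves only $y_1,\ldots,y_x$ and is symmetric in
$y_a,\ldots,y_x$.

We have $\Sch_w=\sum_{i\le h}z_{iN}\CT\Theta_h(\zeta^{i-1})P$. For
$a\le i<h$, equation \eqref{eq:shift} gives
\[
 \CT\Theta_h(\zeta^{i-1})P
 =\CT\partial_{h-i}\cdots\partial_1
   P(\underbrace{0,\ldots,0}_{i-1},y_2,y_3,\ldots)
 =-[y_i^{h-i}]P.
\]
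The second equality is clear if $h-i=1$. Otherwise $i\ge a=x$, so the
operand depends only on $y_2$, and the equality follows from
$\partial_{h-i}\cdots\partial_1y_2^{h-i}=-1$. If $a<i<h$, then $i>x$ and
the coefficient is zero. For $i=a$, we have
\[ [y_a^\delta]P=[y_x^\delta]P
   =\CT\partial_{x+\delta-1}\cdots\partial_xP=\Sch_{u'},
   \qquad u'=s_{x+\delta-1}\cdots s_xu. \]
The word $r(u')$ is $r(u)$ with its $m$th letter raised from $b$ to
$b+\delta$. We have shown that
\[ \Sch_w=z_{hN}\Sch_u-z_{aN}\Sch_{u'}
   +(\text{terms $z^\sigma$ with $\sigma_N<a$}). \]

Let $\rho=(r(u'),a)$, so that $Q_w(\rho)=-1$. Its content is obtained
from that of $r(w)$ by replacing $\{b,h\}$ with $\{b+\delta,a\}$. It is
different, because $a\notin\{b,h\}$. Let $\sigma\le\rho$ be in the
support and have the content of $\rho$. Then $\sigma_N\ge a$, and
$\sigma_N\ne h$ because $\Sch_u$ is homogeneous. So $\sigma_N=a$, and
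Lemma~\ref{lem:triangular}(a) for $u'$ gives $\sigma=\rho$. Thus $\rho$
is a witness.

\emph{Type \textup{(II)}.} Start from the permutation with rank word
$(r(v),b+1)$. A \emph{step} exchanges the last entry with a smaller
entry that has no intermediate value to its right. Monk's rule at the
last position, applied $t$ times, gives
\begin{equation}\label{eq:steps}
 \run{b+1}_v[-t]=\sum\run q_{v'}.
\end{equation}
The sum is over sequences of $t$ steps, and the resulting permutation
has prefix $v'\in S_m$ and last entry $q$. The result determines the
sequence, since the altered positions are used once each, in decreasing
order of their original entries. One sequence lowers the last entry by
one at each step and gives $(v',q)=(v,b+1-t)$. All others have
$q\le b-t$.

There is at least one other sequence. As $v$ is not $t$-settled, there
is a least $x\in[b-t+1,b]$ with a smaller value to its right in $v$.
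Let $x'$ be the largest such smaller value. Lower the last entry one
unit at a time to $x+1$, and then exchange it with $x'$. If $x=b-t+1$,
this takes exactly $t$ steps. Otherwise minimality of $x$ gives
$x'=x-1$, and we continue by unit steps down to $b-t\ge1$.

By \eqref{eq:bracket} and Lemma~\ref{lem:forms}(b), equation
\eqref{eq:steps} implies
\[ \omega_t\wedge\run{b+1}_v=\sum\run{1,\ldots,t,q+t}_{v'}. \]
Evaluate this on $f_{j_1},\ldots,f_{j_k}$. By
Proposition~\ref{prop:chain}(a), the left side gives a homogeneous
polynomial $\Phi$, and
\[ \Phi=\Sch_w+\sum_{w'\in W}\Sch_{w'} \]
for a nonempty set $W$ of distinct permutations. Each $r(w')$ arises
from $r(w)$ by replacing $r(v)$ with $r(v')$ and the last letter $b+1$
with $q+t\le b$.

The values greater than $b$ have the same positions and ranks in $v$ and
$v'$, and the other values have rank at most $b$. So $r(w')$ has fewer
letters greater than $b$ than $r(w)$ has, and its content is different.
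By Lemma~\ref{lem:triangular}(a), every word in the support of $w'$ ends
in a letter at most $b$. Hence $z^{r(w)}$ occurs in $\Phi$. Since $\Phi$
is homogeneous, $Q_w=-\sum_{w'\in W}Q_{w'}$ on all words whose content
differs from that of $r(w)$. By Lemma~\ref{lem:triangular}(a) again, any
minimal element of $\{r(w'):w'\in W\}$ is a witness.
\end{proof}

\begin{example}
The permutation $4213$ has rank word $(1,1,1,3)$ and is of type~(I),
with $m=2$, $b=1$, $a=2$, and $\delta=1$. Its witness is $(1,2,1,2)$,
the word of the second term in
\[ \Sch_{4213}=z_{12}z_{13}z_{34}-z_{13}z_{24}+(z_{23}-z_{12})z_{14}. \]
\end{example}

\subsection{The characterization}
\begin{proof}[Proof of Theorem~A]
Let $w\in\cC_N$. By Theorem~B, $\Sch_w$ is an extended cluster monomial
up to sign. Lemmas~\ref{lem:triangular}(a) and~\ref{lem:Laurent} give
$[\mathbf x^{\g_w}]\Sch_w=1$, so the sign is positive by (F3). This
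proves (v), and (F3) gives (v)$\Rightarrow$(vii)$\Rightarrow$(vi).

By (F4), $\Sch_w$ belongs to both bases. In either one, the monomial of
its multisegment occurs in $\Sch_w$. It therefore equals $z^\rho$ for a
rank word $\rho\ge r(w)$. Each move in (F4) raises a rank word in our
order, and $z^{r(w)}$ occurs in $\Sch_w$, so also $r(w)\ge\rho$. Hence
$\rho=r(w)$, which proves (iii) and (iv). Each of these implies (ii).

Finally, let $w\notin\cC_N$, and let $r(v)$ be the witness given by
Theorem~\ref{thm:witness}. Then $d(v)\ne d(w)$ and
$[z^{r(v)}]\Sch_w=[\mathbf x^{\g_v}]\Sch_w=-1$. So (vi) fails, and so
does (ii), because $z^{r(w)}$ also occurs in $\Sch_w$. This completes
the equivalence and proves the last assertion.
\end{proof}

\end{document}
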